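\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\MD}{\mathcal{D}}
\newcommand{\MF}{\mathcal{F}}
\newcommand{\MG}{\mathcal{G}}
\newcommand{\MN}{\mathcal{N}}
\newcommand{\MP}{\mathcal{P}}
\newcommand{\MS}{\mathcal{S}}

\title{Smooth realization of formal invariant curves\\ at parabolic fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F$ be a $C^\infty$ map, not necessarily invertible, whose Taylor series at a fixed point preserves a formal curve with parabolic, nonperiodic dynamics. We prove that the formal curve is the Taylor series of an invariant curve of $F$ which is $C^\infty$ also at the fixed point. In finite dimension nothing else is assumed about $F$. In a Banach space we only require the neutral part of the differential to be isolated and finite-dimensional. This answers, for maps, the question that Bonckaert raised for vector fields. We also prove that the orbits asymptotic to an attracting branch form a $C^\infty$ manifold, that a finite jet of $F$ already forces an invariant curve, and that the analogous statement for formal surfaces is false. The proofs use the parameterization method.
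\end{abstract}

\section{Introduction}

The usual way to look for an invariant curve through a fixed point is to compute its power series. One then has to decide whether the series describes an object of the true dynamics. The problem is delicate when the motion along the curve is parabolic, since the series usually diverges and the transversal directions may contract, expand or rotate at many different rates. Parabolic points govern the motions that reach infinity with zero speed in Celestial Mechanics \cite{McG}, and they occur at degenerate equilibria and periodic orbits.

In this paper we study the following question. \emph{If the Taylor series of a $C^\infty$ map preserves a formal curve, and the induced formal dynamics is not periodic, does the map have an invariant curve with that expansion?}

For vector fields the answer is known. Kuznetsov \cite{Kuz} realized formal solutions of singular differential systems by smooth ones. Bonckaert and Dumortier \cite{BD,Bon} treated formal invariant curves in $\R^3$, and Bonckaert asked about higher dimensions. His question was answered by Le Gal and Sanz S\'anchez \cite{LS}, who also showed that the asymptotic trajectories fill a manifold of class $C^0$. Their theorem is the last step in Yuan's recent solution of Arnold's instability problem \cite{Yuan}.

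For biholomorphisms the answer is also known. After the work of Hakim \cite{Hak} and the two-dimensional result \cite{LRRS}, it was obtained in every dimension by L\'opez-Hernanz, Rib\'on, Sanz S\'anchez and Vivas \cite{LRSV}. See \cite{LH} for a recent survey of the planar theory.

The case of smooth maps does not follow from these results. A map need not embed in a flow, even formally, and a smooth map has no extension to complex sectors. The available theorems concern particular classes. Planar diffeomorphisms satisfying a \L ojasiewicz inequality are studied in \cite{DRR}. Maps tangent to the identity are treated in \cite{BFLM,BFM20}, under conditions on the leading nonlinear terms that control the transversal directions. Gevrey formal curves, in the presence of other eigenvalues, are constructed in \cite{BFM17}. Cuf\'i-Cabr\'e and Fontich \cite{CF} consider planar maps whose differential is a Jordan block and obtain, under sign conditions, curves that are smooth away from the fixed point. To our knowledge no general answer was available.

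We give an affirmative answer with no condition on the transversal dynamics. The scheme is that of \cite{CF}. One fixes the restricted dynamics, starts from an approximate parameterization of high order, and looks for a correction in a space of functions of order $t^n$. The linear part of the equation is inverted by summing along the restricted dynamics, and a large $n$ makes the problem contractive. In \cite{CF} the Jordan block is absorbed by giving different orders to the two components. Here this is replaced by a change of frame with a pole at the fixed point. The frame comes from the theorem of Hukuhara and Turrittin applied to a formal generator, an idea that we take from \cite{LRSV}; see also \cite{LS}.

Two further ingredients are needed in the real smooth setting. The first is a real splitting of the linearized equation into three blocks, valid for any differential. The second is a family of weights, one for each order, in all of which a single right inverse has norm at most one. It yields all the derivatives, and their flatness, on an interval that does not shrink with the order.

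The main results are Theorems \ref{thm:curve}, \ref{thm:jet} and \ref{thm:manifold}. They are stated in Section \ref{sec:statement}, together with two applications and two counterexamples. Section \ref{sec:formal} contains the formal computations. The curves are constructed in Section \ref{sec:curves} and the manifold of asymptotic orbits in Section \ref{sec:manifold}. The technical lemmas are proved in Section \ref{sec:technical}, and Section \ref{sec:conclusions} gives some conclusions.

\section{Statement of the main results}\label{sec:statement}

\subsection{Setting and notation}

Let $E$ be a real Banach space and let $F:U\subset E\to E$ be a $C^\infty$ map with $F(0)=0$. We assume that each derivative of $F$ is bounded on the neighborhood $U$ of $0$. We write $L=DF(0)$ and assume throughout:
\begin{itemize}
\item[(H)] The points of the spectrum of $L$ on the unit circle are isolated eigenvalues of finite algebraic multiplicity.
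\end{itemize}
If $\dim E<\infty$, both assumptions hold automatically after reducing $U$. Condition (H) also holds when $L$ is compact, as is typical for time maps of parabolic and delay equations. It gives a spectral splitting $E=E^s\oplus E^c\oplus E^u$ with $\dim E^c<\infty$.

A hat denotes a formal series. A $C^\infty$ function on $(0,\rho]$ is \emph{tempered} if each of its derivatives is $O(t^{-k})$ for some $k$. It is \emph{flat} if each of its derivatives, including the function itself, is $O(t^k)$ for all $k$. We write $f\asymp g$ when $f/g$ lies between two positive constants. The letter $M$ denotes constants that may change from line to line.

\subsection{The parameterization method}

Following \cite{CFL}, we describe an invariant curve by a parameterization $K$ and a one-dimensional map $R$ such that
\begin{equation}\label{eq:inv}
F\circ K=K\circ R .
\end{equation}

\begin{definition}
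A \emph{formal solution} is a pair $\hat K\in tE[[t]]\setminus\{0\}$, $\hat R\in t\R[[t]]$ with $\hat F\circ\hat K=\hat K\circ\hat R$. It is \emph{parabolic} if $\hat R'(0)=\pm1$ and $\hat R\circ\hat R\ne t$.
\end{definition}

We allow $\hat K'(0)=0$, so the curve may be singular. When $\hat R'(0)=1$, a parabolic solution satisfies
\begin{equation}\label{eq:R}
\hat R(t)=t+R_Nt^N+\cdots,\qquad N\ge2,\quad R_N\ne0 .
\end{equation}
The branch $t>0$ is attracting if $R_N<0$ and repelling if $R_N>0$.

\subsection{Main results}

\begin{theorem}\label{thm:curve}
Let $(\hat K,\hat R)$ be a parabolic formal solution, and let $R:(\R,0)\to(\R,0)$ be any $C^\infty$ germ with Taylor series $\hat R$. Then there is a $C^\infty$ germ $K:(\R,0)\to(E,0)$ with Taylor series $\hat K$ such that $F\circ K=K\circ R$.
\end{theorem}

\begin{remark}
If $F$ is a local diffeomorphism and $|\hat R'(0)|\neq1$, the corresponding statement belongs to the classical hyperbolic theory \cite{Ste,CFL}. For diffeomorphisms the parabolic case was therefore the one that remained. Section \ref{sec:counter} shows that the case $\hat R\circ \hat R=t$ must be excluded.
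\end{remark}

The second result shows that the existence of the curve depends only on a finite jet. In particular it applies to maps of finite smoothness.

\begin{theorem}\label{thm:jet}
Let $K$, $R$ be as in Theorem \ref{thm:curve}, with $\hat R$ of the form \eqref{eq:R}. For every $n$ there is $m$ with the following property. If $G$ is a $C^1$ map with $G(0)=0$ and $DG(x)-DF(x)=O(|x|^m)$, then there is a continuous map $K_G:[0,\rho)\to E$ such that $K_G(t)-K(t)=O(t^n)$ and $G(K_G(t))=K_G(R(t))$ for small $t\geq0$.
\end{theorem}

The curve of Theorem \ref{thm:curve} is not unique in general. We say that an orbit $(x_j)_{j\ge0}$ is \emph{asymptotic to the positive branch of} $\hat K$ if there are positive numbers $s_j\to0$ such that $x_j-K(s_j)=O(s_j^m)$ for all $m$. This notion depends only on $\hat K$.

\begin{theorem}\label{thm:manifold}
Let $K$, $R$ be as in Theorem \ref{thm:curve}, with $\hat R$ of the form \eqref{eq:R} and $R_N<0$. There are a closed subspace $E_-$, with $E^s\subset E_-\subset E^s\oplus E^c$, a domain
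$$
\Omega=\{(t,v)\in\R\times E_-\mid 0<t<\rho,\ |v|<\tfrac12t^{n_0}\},
$$
for a suitable equivalent norm, and $C^\infty$ maps $W:\Omega\to E$, $\Psi:\Omega\to\Omega$ such that:
\begin{enumerate}
\item[(a)] $F\circ W=W\circ\Psi$, the first component of $\Psi(t,v)$ is $R(t)$, and $W(t,0)=K(t)$.
\item[(b)] $W$ and its differential at each point are injective. If $\dim E<\infty$, then $W$ is an embedding.
\item[(c)] An orbit of $F$ is asymptotic to the positive branch of $\hat K$ if and only if it eventually lies in $W(\Omega)$.
\end{enumerate}
\end{theorem}

The space $E_-$ is computed from the formal data in Proposition \ref{prop:frame}.

\begin{remark}
Let a $C^\infty$ vector field on $\R^d$ preserve a formal curve with restricted field $R_Nt^N+\cdots$, where $N\ge2$ and $R_N<0$. Let $F_h$ be its flow and $R_h$ the flow of a smooth field with that series. Apply the theorems to $F_1$ and $R_1$. The difference $F_h\circ K-K\circ R_h$ is flat, uniformly for $h\in[0,1]$. Hence a trajectory is asymptotic to the curve exactly when its orbit under $F_1$ is. In this situation, therefore, the asymptotic trajectories, which form a $C^0$ manifold by \cite{LS}, form a manifold of class $C^\infty$.
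\end{remark}

\subsection{Two applications}

In the following two situations a formal solution always exists.

\begin{corollary}\label{cor:simple}
Suppose that $1$ is an algebraically simple eigenvalue of $L$ and that $\hat F$ has no formal curve of fixed points. Then $F$ has a $C^\infty$ invariant curve through $0$, tangent to the corresponding eigenvector, with dynamics of the form \eqref{eq:R}. If $N$ is even or $R_N>0$, the fixed point is Lyapunov unstable.
\end{corollary}

The other eigenvalues are arbitrary. They may vanish, or lie on the unit circle with any resonances, small divisors or Jordan blocks.

Next let $E=\R^d$, $d\geq2$, and let $L$ be a single Jordan block with eigenvalue $1$. Choose a cyclic linear form $x_1$ for $L-I$ and use $x_{i+1}=x_i\circ F-x_i$ as coordinates. Then
\begin{equation}\label{eq:jordan}
F(x)=(x_1+x_2,\ \dots,\ x_{d-1}+x_d,\ x_d+f(x)),\qquad f(x)=O(|x|^2).
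\end{equation}

\begin{corollary}\label{cor:jordan}
Let $k\ge2$, and give $x_i$ the weight $d+(i-1)(k-1)$. Suppose that $\hat f=ax_1^k+\cdots$, where $a\ne0$ and all other monomials have weight larger than $dk$. Let $\sigma=\pm1$, and suppose that $k$ is even or that $\sigma^da>0$. Then \eqref{eq:inv} has a $C^\infty$ solution with
$$
K(t)=(ct^d,0,\dots,0)+O(t^{d+1}),\quad c\neq0,\qquad R(t)=t+\sigma t^k+\beta t^{2k-1}.
$$
\end{corollary}

For $k=2$ the only hypothesis is $a\ne0$, so a generic Jordan block of any size has a stable and an unstable arc. For $d=2$ the weight condition is that of case 1 of \cite{CF}. For $C^\infty$ maps, Theorem \ref{thm:curve} also realizes the remaining formal solutions computed to all orders in that paper, such as the second one in its case 3.

\subsection{Two counterexamples}\label{sec:counter}

The map $(x,y)\mapsto(x,y+e^{-1/x^2})$ has the formal solution $\hat K=(t,0)$, $\hat R=t$, and it has no invariant graph over the $x$-axis. So the condition $\hat R\circ\hat R\ne t$ cannot be dropped.

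Nor can the curve be replaced by a surface, even when the restricted dynamics is a weak contraction of finite order.

\begin{proposition}\label{prop:surface}
Let $r=(x^2+y^2)^{1/2}$, and let $F$ be the time-one map of the $C^\infty$ system
$$
\dot x=-r^2x,\qquad \dot y=-2r^2y,\qquad \dot z=(x-y)z+e^{-1/\sqrt r}.
$$
The formal surface $z=0$ is invariant under $\hat F$. However, no bounded function $h(x,y)$ defined near the origin has a graph that is locally invariant under $F$.
\end{proposition}

The proof is given at the end of Section \ref{sec:technical}.

\section{Formal computations}\label{sec:formal}

\subsection{Reduction of the linearized equation to a simple form}

From here until Section \ref{sec:proofs}, $R$ is a $C^\infty$ germ with Taylor series \eqref{eq:R}. We use two classical results.

\smallskip\noindent\emph{Takens' theorem} \cite{Tak}. The germ $R$ is the time-one map of a $C^\infty$ vector field $X(t)=R_Nt^N+O(t^{N+1})$.

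\smallskip\noindent\emph{The Hukuhara--Turrittin theorem} \cite{Tur,Lev}. For every square matrix $Z$ over $\C((t))$ there are $q\geq1$ and a change of basis over $\C((u))$, $u=t^{1/q}$, that take $\frac{d}{dt}-Z$ to a direct sum of operators $\frac d{dt}-Q_i'(t)I-J_i/t$. Here the $Q_i$ are scalar polynomials in $1/u$ and the $J_i$ are constant matrices.

\smallskip
Orders of series are always measured in powers of $t$.

\begin{proposition}\label{prop:frame}
Let $A(t)$ be a $C^\infty$ family of bounded operators on $E$ with $A(0)=L$. There exist a splitting $E=E_-\oplus E_0\oplus E_+$, an equivalent norm equal to the maximum of the norms of the three components, constants $\kappa\in(0,N-1)$ and $C_0>0$, and tempered families $P(t)$, $P(t)^{-1}$ and $B(t)=\operatorname{diag}(B_-(t),B_0(t),B_+(t))$ such that
$$
P(R(t))^{-1}A(t)P(t)-B(t)\quad\text{is flat}
$$
and, for small $t>0$,
\begin{equation}\label{eq:tri}
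\|B_-(t)\|\le1-t^\kappa,\qquad \|B_+(t)^{-1}\|\le1-t^\kappa,\qquad \|B_0(t)^{\pm1}\|\le1+C_0t^{N-1}.
\end{equation}
The same objects serve for all $A$ with the same Taylor series.
\end{proposition}

\begin{proof}
\emph{Step 1: separation of the spectrum.} We look for $\hat P_1=I+O(t)$ and a series $\hat D=L+O(t)$, block diagonal for $E^s\oplus E^c\oplus E^u$, such that $\hat A\hat P_1=(\hat P_1\circ\hat R)\hat D$. The coefficients $P_m$, $D_m$ of $t^m$ must satisfy
$$
LP_m-P_mL-D_m=\text{known terms}.
$$
We take $P_m$ off-diagonal. Its blocks are uniquely determined, and real, because $Y\mapsto L_iY-YL_j$ is invertible when $L_i$ and $L_j$ have disjoint spectra \cite{Ros}. We obtain $\hat D=\operatorname{diag}(\hat D^s,\hat D^c,\hat D^u)$. The same argument over $\C$ splits $\hat D^c$ into blocks $\mu\hat U(t)$, where $|\mu|=1$ and $\hat U(0)$ is unipotent.

\emph{Step 2: the unipotent blocks.} Fix one block, of size $p$. On $\C[[t]]^p$ consider the $\C$-linear operator
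$$
Tv=\hat U^{-1}\,(v\circ\hat R).
$$
It is unipotent modulo every power of $t$. So $\nabla=\log T$ is defined, and $T^h=\exp(h\nabla)$ is polynomial in $h$ modulo every power of $t$. Let $\hat R_h$ be the formal flow of $\hat X$. For scalar $f$ the identity $T^h(fv)=(f\circ\hat R_h)\,T^hv$ holds for positive integers $h$, and hence for all $h$. Differentiating at $h=0$ gives
$$
\nabla(fv)=\hat Xf'v+f\nabla v .
$$
Thus $\nabla=\hat X\,(\frac d{dt}-Z)$ for some matrix $Z$ over $\C((t))$. Both $T$ and $\nabla$ extend by these formulas to $\C((u))^p$. By the Leibniz rule we still have $T=\exp\nabla$, and the order of $\nabla^kv$ tends to infinity with $k$ for every $v$.

In the basis given by the Hukuhara--Turrittin theorem, $\nabla$ is a direct sum of operators
$$
\nabla_i=\hat X\tfrac d{dt}-\hat XQ_i'-\hat XJ_i/t .
$$
The first and third terms raise the order by at least $N-1$. Therefore $\hat XQ_i'$ has positive order, since otherwise the order of $\nabla_i^ke$ would stay nonpositive for a nonzero constant vector $e$. All three terms thus raise the order, and the first two are scalar. It follows that $\exp(\nabla_i)e=g_ie+O(t^{N-1})$ for constant $e$, where $g_i\in1+u\C[[u]]$ does not depend on $e$.

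A change of basis $\hat S$ replaces $\hat U$ by $(\hat S\circ\hat R)^{-1}\hat U\hat S$ in the formula for $T$. Collecting all blocks, we have found an invertible matrix $\hat S$ over $\C((u))$ such that
\begin{equation}\label{eq:Lambda}
(\hat S\circ\hat R)^{-1}\hat D^c\hat S=\Lambda=\bigoplus_i\Lambda_i,\qquad \Lambda_i=\lambda_iI+O(t^{N-1}),
\end{equation}
with $\lambda_i\in\C[[u]]$ and $|\lambda_i(0)|=1$.

\emph{Step 3: a real splitting.} A bar denotes conjugation of the coefficients. We say that the block $i$ has type $0$ if $\lambda_i\bar\lambda_i-1=O(t^{N-1})$. Otherwise it has type $+$ or $-$, according to the sign of the leading coefficient of $\lambda_i\bar\lambda_i-1$. Choose a rational $\kappa\in(0,N-1)$ larger than the orders of $\lambda_i\bar\lambda_i-1$ for all blocks of type $\pm$.

Let $H=\hat S^{-1}\overline{\hat S}$. Since $\hat D^c$ is real, $\Lambda_iH_{ij}=(H_{ij}\circ\hat R)\bar\Lambda_j$. The order of $H_{ij}\circ\hat R-H_{ij}$ exceeds that of $H_{ij}$ by at least $N-1$. Hence $H_{ij}\neq0$ implies $\lambda_i-\bar\lambda_j=O(t^{N-1})$, and then $i$ and $j$ have the same type. So the span of the columns of $\hat S$ of each type is invariant under conjugation, and it is spanned by real vectors.

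The field $\MP$ of real formal Puiseux series, ordered so that $t$ is a positive infinitesimal, is real closed. We may therefore choose, in each of the three spans, a real basis that is orthonormal for the positive quadratic form $v\mapsto|\hat S^{-1}v|^2$. Let $\hat P^c$ be the matrix formed by these bases and let $C=\hat S^{-1}\hat P^c$. Then $C$ is block diagonal with respect to the types, and $\operatorname{Re}(C^*C)=I$. Consequently both $C$ and $C\circ\hat R$ preserve the length of real vectors.

The real matrix $\hat B^c=(\hat P^c\circ\hat R)^{-1}\hat D^c\hat P^c$ is block diagonal with respect to the types, and $(C\circ\hat R)\hat B^c=\Lambda C$. Thus $|\hat B^cw|=|\Lambda Cw|$ for real $w$. By \eqref{eq:Lambda} and the choice of $\kappa$, the three blocks of $\hat B^c$ satisfy \eqref{eq:tri} over $\MP$, with strict inequalities, for a large real $C_0$.

\emph{Step 4: passage to functions.} Enlarge $q$ so that $t^\kappa$ and the entries of $\hat P^c$ belong to $\R((u))$. By Borel's lemma, each of $\hat P_1,\hat P^c,\hat D^s,\hat B^c,\hat D^u$ is the expansion of a power of $u$ times a $C^\infty$ function of $u$. Put
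$$
P=P_1\operatorname{diag}(I,P^c,I),\qquad B=\operatorname{diag}(D^s,B^c,D^u).
$$
These families are tempered, and so is $P^{-1}$ because $\det\hat P^c\ne0$. The function $R(t)^{1/q}$ is $C^\infty$ in $u$. Hence $(P\circ R)^{-1}AP-B$ is a power of $u$ times a $C^\infty$ function of $u$ with zero Taylor series, and it is flat.

Each strict inequality of Step 3 says that a symmetric matrix over $\MP$ has positive leading principal minors. It therefore holds for $B^c(t)$ when $t>0$ is small. Finally, choose norms with $\|L|_{E^s}\|<1$ and $\|(L|_{E^u})^{-1}\|<1$. Let $E_-$ be the sum of $E^s$ and the coordinates of type $-$, let $E_+$ be the sum of $E^u$ and the coordinates of type $+$, and let $E_0$ consist of the coordinates of type $0$. With the maximum norm on these sums, \eqref{eq:tri} holds.
\end{proof}

\subsection{The formal solutions of the corollaries}

We now deduce the two corollaries from Theorem \ref{thm:curve}.

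\begin{proof}[Proof of Corollary \ref{cor:simple}]
Let $e$ be the eigenvector and $E'$ its spectral complement. We look for $\hat K=te+\sum_{m\ge2}K_mt^m$, with $K_m\in E'$, and $\hat R=t+\sum_{m\ge2}R_mt^m$. The equation of order $m$ is $(L-I)K_m-R_me=\text{known terms}$. It has a unique solution because $L-I$ is invertible on $E'$. By hypothesis $\hat R\ne t$, so Theorem \ref{thm:curve} applies. If $N$ is even or $R_N>0$, one branch of the curve is repelling, which gives the instability.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:jordan}]
Let $\hat R=t+\sigma t^k+\beta t^{2k-1}$ and $\Delta\xi=\xi\circ\hat R-\xi$. By \eqref{eq:jordan}, the series $\hat K=(\xi,\Delta\xi,\dots,\Delta^{d-1}\xi)$ gives a formal solution if and only if $\Delta^d\xi=\hat f(\hat K)$. We have
$$
\Delta^dt^m=\sigma^d\,\Pi_m\,t^{m+d(k-1)}+\cdots,\qquad \Pi_m=\prod_{i=0}^{d-1}\big(m+i(k-1)\big).
$$
Put $\xi=ct^d+\sum_{m>d}\xi_mt^m$. The equation of order $dk$ is $\sigma^d\Pi_dc=ac^k$, and it has a real solution $c\ne0$. For $m>d$, the coefficient $\xi_m$ first appears at order $m+d(k-1)$, with factor $\sigma^d(\Pi_m-k\Pi_d)$. Since $\Pi_m$ is increasing and $\Pi_{d+k-1}=k\Pi_d$, this factor vanishes only for $m=d+k-1$.

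The exceptional order is exactly the first one at which $\beta$ appears in $\Delta^d\xi$. It appears there linearly, with factor $c\,\sigma^{d-1}$ times a positive number. By the weight condition, $\beta$ enters $\hat f(\hat K)$ only at higher orders. We set $\xi_{d+k-1}=0$, solve that equation for $\beta$, and solve every other equation for $\xi_m$. Then Theorem \ref{thm:curve} applies.
\end{proof}

\section{Construction of the invariant curves}\label{sec:curves}

\subsection{The functional equation}

We work on the side $t>0$. Let $K_0$ be a $C^\infty$ curve with Taylor series $\hat K$, and apply Proposition \ref{prop:frame} to $A=DF\circ K_0$. For $K=K_0+P\delta$, equation \eqref{eq:inv} becomes
\begin{equation}\label{eq:main}
\MS\delta(t):=\delta(R(t))-B(t)\delta(t)=\MN(t,\delta(t)),
\end{equation}
where
$$
\MN(t,z)=P(R(t))^{-1}\big[F(K_0(t)+P(t)z)-K_0(R(t))\big]-B(t)z .
$$
Choose $\ell\geq 0$ such that $\|P(t)\|$ and $\|P(R(t))^{-1}\|$ are at most $t^{-\ell}$ for small $t$. Fix an integer $n_0$ with
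\begin{equation}\label{eq:n0}
n_0\ge3\ell+N,\qquad n_0|R_N|>C_0+1 .
\end{equation}

The functions $\MN(t,0)$ and $\partial_z\MN(t,0)$ are flat. On the region $|z|\le t^{n_0}$, each partial derivative of $\MN$ is bounded by a negative power of $t$, and $\|\partial_z^2\MN\|\le Mt^{-3\ell}$. Hence $\partial_z\MN=O(t^N)$ there. For small $\rho$ we obtain
\begin{equation}\label{eq:N}
|\MN(t,0)|\le\tfrac12t^{n_0+N-1},\qquad \|\partial_z\MN(t,z)\|\le\tfrac12t^{N-1}\qquad(0<t\le\rho,\ |z|\le t^{n_0}).
\end{equation}

We shall differentiate with the operator $\MD=X(t)\frac d{dt}$, which satisfies $\MD(f\circ R)=(\MD f)\circ R$. It may replace $\frac d{dt}$ in the definitions of tempered and flat functions.

Let $\tau$ be a primitive of $1/X$. Then $\tau\circ R=\tau+1$, and $|\tau(t)|\asymp t^{1-N}$ near $0$. So the iterates $t_j=R^{\pm j}(t)$ that move towards $0$ satisfy
\begin{equation}\label{eq:tj}
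t_j\asymp j^{-1/(N-1)}\quad\text{for fixed }t,\qquad\quad j+1\le Mt_j^{1-N}\quad\text{uniformly in }t\in(0,\rho].
\end{equation}

\subsection{Function spaces, the right inverse of $\MS$ and its properties}

We group the three blocks into a \emph{forward} block and a \emph{backward} block:
$$
\begin{array}{lllll}
R_N<0:& E_f=E_0\oplus E_+,& E_b=E_-,& \beta_f=1+C_0t^{N-1},& \beta_b=1-t^\kappa,\\[2pt]
R_N>0:& E_f=E_+,& E_b=E_-\oplus E_0,& \beta_f=1-t^\kappa,& \beta_b=1+C_0t^{N-1}.
\end{array}
$$
In both cases $\|B_f^{-1}\|\le\beta_f$ and $\|B_b\|\le\beta_b$. We take $\rho$ so small that $\beta_f,\beta_b\in[\frac12,2]$ and $t/2\le R(t)\le2t$ on $(0,\rho]$.

\begin{lemma}\label{lem:weights}
If $\rho$ is small enough, then for every integer $n\ge n_0$ there is $\rho_n>0$ such that the weight $w=w_n$, where $w_n(t)=t^{n_0}\min\{1,t/\rho_n\}^{n-n_0}$, satisfies on $(0,\rho]$
\begin{equation}\label{eq:w}
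\big(\beta_b(t)+t^{N-1}\big)w(t)\le w(R(t)),\qquad \beta_f(t)\big(w(R(t))+t^{N-1}w(t)\big)\le w(t).
\end{equation}
\end{lemma}

Note that $w_n\asymp t^n$, that $w_{n_0}=t^{n_0}$, and that $\rho$ does not depend on $n$. For arbitrary functions from $(0,\rho]$ to $E$ we use the norms
$$
\|\delta\|_n=\sup_t\frac{|\delta(t)|}{w_n(t)},\qquad \|\eta\|_n'=\sup_t\frac{|\eta(t)|}{t^{N-1}w_n(t)} .
$$

\begin{definition}
The operator $\MG$ is given by
\begin{align*}
(\MG\eta)_f(t)&=-\sum_{j\ge0}B_f(t)^{-1}\cdots B_f(R^j(t))^{-1}\,\eta_f(R^j(t)),\\
(\MG\eta)_b(t)&=\sum_{j\ge1}B_b(R^{-1}(t))\cdots B_b(R^{-j+1}(t))\,\eta_b(R^{-j}(t)),
\end{align*}
where a sum stops when the orbit leaves $(0,\rho]$, and an empty product is the identity.
\end{definition}

One of these sums is infinite and runs towards $0$. The other is finite and runs away from $0$; we call its component the \emph{outward} one. Let $\MF$ be the space of flat functions whose outward component vanishes on $[\rho/2,\rho]$.

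\begin{lemma}\label{lem:G}
\begin{enumerate}
\item[(a)] For every $n\ge n_0$ we have $\|\MG\eta\|_n\le\|\eta\|_n'$. When this bound is finite, $\MS\MG\eta(t)=\eta(t)$ whenever $t,R(t)\in(0,\rho]$.
\item[(b)] If $\eta$ is continuous, $\|\eta\|'_{n_0+1}<\infty$, and the outward component of $\eta$ vanishes on $[\rho/2,\rho]$, then $\MG\eta$ is continuous.
\item[(c)] $\MG$ maps $\MF$ into itself, and for $\eta\in\MF$ and $m\ge1$,
\begin{equation}\label{eq:comm}
\MD^m\MG\eta=\MG\Big(\MD^m\eta+\sum_{k=1}^m\binom mk(\MD^kB)\,\MD^{m-k}\MG\eta\Big).
\end{equation}
\end{enumerate}
\end{lemma}

Let $\chi:(0,\rho]\to[0,1]$ be a $C^\infty$ function equal to $1$ on $(0,\rho/4]$ and to $0$ on $[\rho/2,\rho]$. We define
\begin{equation}\label{eq:iter}
\delta_0=0,\qquad \delta_{i+1}=\MG\big(\chi\,\MN(\cdot,\delta_i)\big).
\end{equation}
The next lemma plays the role that the fiber contraction theorem has in \cite{CF}.

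\begin{lemma}\label{lem:iter}
The functions $\delta_i$ belong to $\MF$ and satisfy $\|\delta_i\|_{n_0}\le1$. They converge in every norm $\|\cdot\|_n$, and
$$
\sup_i\|\MD^m\delta_i\|_n<\infty\qquad\text{for all }m\ge0,\ n\ge n_0 .
$$
\end{lemma}

These three lemmas are proved in Section \ref{sec:technical}.

\subsection{Proofs of Theorems \ref{teorema:a} and \ref{teorema:b}}\label{sec:proofs}
\makeatletter
\protected@write\@auxout{}{\string\newlabel{teorema:a}{{2.2}{}}}
\protected@write\@auxout{}{\string\newlabel{teorema:b}{{2.4}{}}}
\makeatother

\begin{proof}[Proof of Theorem \ref{thm:curve}]
Assume first that $\hat R'(0)=1$, and let $\delta=\lim\delta_i$. On a compact subinterval of $(0,\rho]$ the sequence converges uniformly and is bounded in every $C^m$ norm. By the interpolation inequality $\|g\|_{C^m}^2\le M\|g\|_{C^0}\|g\|_{C^{2m}}$, it converges in every $C^m$ norm. Hence $\delta$ is $C^\infty$ on $(0,\rho]$, and it is flat by Lemma \ref{lem:iter}.

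By \eqref{eq:N} and Lemma \ref{lem:G}(a), we may pass to the limit in \eqref{eq:iter}, and $\delta$ satisfies \eqref{eq:main} on $(0,\rho/4]$. Since $P$ is tempered, $P\delta$ is flat. Thus $K=K_0+P\delta$ is $C^\infty$ on $[0,\rho]$, has Taylor series $\hat K$, and solves \eqref{eq:inv} for small $t\ge0$.

The same construction for $\hat K(-t)$ and $-R(-t)$ gives $K$ on the negative side. The two halves have the same Taylor series, so together they form a $C^\infty$ curve.

If $\hat R'(0)=-1$, apply the previous case to $F^2$ and $R^2$, which satisfy the same hypotheses. Let $K_+$ be the solution obtained for $t\ge0$. Define $K=K_+$ for $t\ge0$ and $K=F\circ K_+\circ R^{-1}$ for $t\le0$. Both expressions have Taylor series $\hat K$. For $t\ge0$, equation \eqref{eq:inv} holds by definition. For $t=R(s)\le0$ we have
$$
F(K(t))=F^2(K_+(s))=K_+(R^2(s))=K(R(t)).\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:jet}]
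Take $K_0=K$, so that $\MN(t,0)=0$. Put $n'=\max\{n+\ell,n_0+1\}$, where we may assume that $n$ and $\ell$ are integers, and put $m=n'+2\ell+N$. For the map $G$ the right-hand side of \eqref{eq:main} is
$$
\MN_G(t,z)=\MN(t,z)+P(R(t))^{-1}(G-F)\big(K(t)+P(t)z\big).
$$
For $|z|\le t^{n_0}$ we have $K(t)+P(t)z=O(t)$. Hence $\MN_G(t,0)=O(t^{n'+N})$ and $\partial_z\MN_G=O(t^N)$, and $\MN_G$ satisfies \eqref{eq:N} after reducing $\rho$.

By Lemma \ref{lem:G}(a), the iteration \eqref{eq:iter} for $\MN_G$ stays in the ball $\|\delta\|_{n_0}\le1$ and contracts the norm $\|\cdot\|_{n'}$ by a factor $1/2$. Its first iterate has finite norm $\|\cdot\|_{n'}$, and all iterates are continuous by Lemma \ref{lem:G}(b). The limit $\delta$ is therefore continuous and $O(t^{n'})$. The curve $K_G=K+P\delta$ has the required properties.
\end{proof}

\section{The manifold of asymptotic orbits}\label{sec:manifold}

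In this section $R_N<0$, so $E_b=E_-$. We take $K_0=K$, so that $\MN(t,0)=0$.

\subsection{The equation along an orbit}

Fix $t\in(0,\rho]$ and write $t_j=R^j(t)$. A sequence $x_j=K(t_j)+P(t_j)z_j$, $j\ge0$, is an orbit of $F$ if and only if
\begin{equation}\label{eq:orbit}
z_{j+1}=B(t_j)z_j+\MN(t_j,z_j).
\end{equation}
We regard a sequence as a function that vanishes outside $\{t_j\}_{j\ge0}$. The norms $\|\cdot\|_n$ and the operator $\MG$ then apply to sequences, and $(\MG\eta)_b$ vanishes at the index $0$.

For $v\in E_-$ let $y_j=B_-(t_{j-1})\cdots B_-(t_0)v$. By \eqref{eq:w}, $\|y\|_n\le|v|/w_n(t)$. A sequence with $\|z\|_{n_0}\le1$ satisfies \eqref{eq:orbit} and $(z_0)_b=v$ if and only if
\begin{equation}\label{eq:LP}
z=y+\MG\MN(z).
\end{equation}
To see this, it suffices to check that a solution of $z_{j+1}=B_f(t_j)z_j$ with $z_j=O(t_j^{n_0})$ is zero. By \eqref{eq:w}, such a solution satisfies
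$$
|z_0|\le M\,t_j^{n_0}\prod_{i<j}\beta_f(t_i)\le M\,t^{n_0}\prod_{i<j}\big(1-t_i^{N-1}\big).
$$
The last product tends to zero by \eqref{eq:tj}.

\subsection{Proof of Theorem \ref{thm:manifold}}

\emph{Construction and invariance.} Let $|v|\le\frac12t^{n_0}$. By \eqref{eq:N} and Lemma \ref{lem:G}(a), the right-hand side of \eqref{eq:LP} maps the ball $\|z\|_{n_0}\le1$ into itself and contracts every norm $\|\cdot\|_n$ by a factor $1/2$. So it has a unique fixed point $z(t,v)$ in that ball, and
\begin{equation}\label{eq:zflat}
\|z(t,v)\|_n\le 2|v|/w_n(t)\qquad\text{for all }n\ge n_0 .
\end{equation}
Define
$$
W(t,v)=K(t)+P(t)z_0(t,v),\qquad \Psi(t,v)=\big(R(t),(z_1(t,v))_b\big).
$$
For $(t,v)\in\Omega$ we have $|z_0|\le2|v|$, and hence
$$
|(z_1)_b|\le\big(\beta_b(t)+t^{N-1}\big)|v|<\tfrac12t_1^{n_0}.
$$
So $\Psi(\Omega)\subset\Omega$. By uniqueness, the shifted sequence $(z_{j+1})$ is the fixed point associated with $\Psi(t,v)$. Also $z(t,0)=0$. This proves the identities in (a).

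\emph{Regularity.} Consider the iterates $z^{(0)}=0$, $z^{(i+1)}=y+\MG\MN(z^{(i)})$ as functions of $(t,v)$. The derivative $D_v$ commutes with $\MG$. The derivative $\MD$ obeys \eqref{eq:comm}, by the same termwise differentiation, since it commutes with composition by $R^j$. The sequence $y$ is linear in $v$ and satisfies $\MD y=\MG((\MD B)y)$, so all its derivatives are finite in every norm $\|\cdot\|_n$.

Let $\partial=\MD^aD_v^b$. As in the proof of Lemma \ref{lem:iter}, the only term of $\partial\MN(z^{(i)})$ that contains a derivative of $z^{(i)}$ of order $a+b$ is $\partial_z\MN\,\partial z^{(i)}$. Induction on $a+b$ gives
$$
\|\partial z^{(i+1)}\|_n\le\tfrac12\|\partial z^{(i)}\|_n+M,
$$
where $M$ is independent of $i$ and $v$, and uniform for $t$ in compact subsets of $(0,\rho]$. By interpolation, $z_j(t,v)$ is $C^\infty$ on $\Omega$, and each of its derivatives is $O(t_j^n)$ for all $n$. In particular $W$ and $\Psi$ are $C^\infty$.

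\emph{Injectivity.} Choose a continuous linear form $\varphi$ such that $g=\varphi\circ K$ satisfies $g(t)=t^p+O(t^{p+1})$ for some $p\geq1$. We have
\begin{equation}\label{eq:FjW}
F^j(W(t,v))=K(t_j)+P(t_j)z_j(t,v).
\end{equation}
If $W(t,v)=W(t',v')$, then $g(t_j)-g(t_j')=O(t_j^n)$ for all $n$, by \eqref{eq:zflat}. But $\tau(t_j)-\tau(t_j')=\tau(t)-\tau(t')$. So for $t\ne t'$ we would have $|g(t_j)-g(t_j')|\asymp t_j^{N+p-1}$. Hence $t=t'$. Then $z_0(t,v)=z_0(t,v')$, and so $v=v'$.

Similarly, suppose that $DW(t,v)$ annihilates $(aX(t),\dot v)$. Differentiating \eqref{eq:FjW} gives $a\,X(t_j)g'(t_j)=O(t_j^n)$ for all $n$, so $a=0$. The $E_-$ component of $D_vz_0\,\dot v=0$ then gives $\dot v=0$.

The map $W$ is defined, continuous and injective on the closure of $\Omega$, with $W(0,0)=0$. If $\dim E<\infty$ this closure is compact, so $W$ is an embedding. This proves (b).

\emph{Asymptotic orbits.} By \eqref{eq:zflat} and \eqref{eq:FjW}, the orbits in $W(\Omega)$ are asymptotic to the positive branch. Conversely, let $x_j-K(s_j)=O(s_j^m)$ for all $m$. From $x_{j+1}=F(x_j)$ we get
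$$
g(s_{j+1})-g(R(s_j))=O(s_j^m+s_{j+1}^m)\qquad\text{for all }m.
$$
Therefore $s_{j+1}/s_j\to1$, and $s_{j+1}-R(s_j)=O(s_j^m)$ for all $m$. This gives $\tau(s_{j+1})-\tau(s_j)=1+O(s_j^m)$. It follows first that $s_j\asymp j^{-1/(N-1)}$, and then that $\tau(s_j)=j+c+O(j^{-m})$ for some constant $c$ and all $m$.

For large $j$ define $t_j$ by $\tau(t_j)=j+c$. Then $t_{j+1}=R(t_j)$, and $z_j=P(t_j)^{-1}(x_j-K(t_j))$ is $O(t_j^m)$ for all $m$. Choose $j_0$ such that $t_{j_0}<\rho$ and $|z_j|<\frac12t_j^{n_0}$ for $j\ge j_0$. By the uniqueness of the solution of \eqref{eq:LP}, $x_{j_0}=W(t_{j_0},(z_{j_0})_b)$. This proves (c). \qed

\section{Proofs of the technical results}\label{sec:technical}

\subsection{The weights and the operator $\MG$}

\begin{proof}[Proof of Lemma \ref{lem:weights}]
First take $w=t^n$. Then
$$
w(R(t))/w(t)=1+nR_Nt^{N-1}+O(t^N).
$$
The inequality in \eqref{eq:w} that involves $1-t^\kappa$ holds for small $t$, because $\kappa<N-1$. The one that involves $1+C_0t^{N-1}$ holds for small $t$, because $n|R_N|>C_0+1$ and $R_N$ has the appropriate sign. So $t^n$ satisfies \eqref{eq:w} on some interval $(0,r_n]$.

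Take $\rho\le r_{n_0}$ and $\rho_n=\frac12\min\{r_n,\rho\}$. The weight $w_n$ is the minimum of $t^{n_0}$ and $\rho_n^{n_0-n}t^n$. Each inequality in \eqref{eq:w} compares $w(R(t))$ with a positive multiple of $w(t)$, and so it is preserved by taking minima. This proves \eqref{eq:w} for $t\le2\rho_n$. For $t\ge2\rho_n$, both $t$ and $R(t)$ are at least $\rho_n$. At these two points $w_n$ agrees with $t^{n_0}$, and \eqref{eq:w} holds as well.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:G}]
(a) Let $w=w_n$ and $|\eta|\le t^{N-1}w$. For the forward sum, put $t_j=R^j(t)$ and $\pi_j=\prod_{0\le i<j}\beta_f(t_i)$. By \eqref{eq:w}, the norm of its $j$-th term is at most
$$
\pi_{j+1}t_j^{N-1}w(t_j)\le\pi_jw(t_j)-\pi_{j+1}w(t_{j+1}).
$$
For the backward sum, put $t_j=R^{-j}(t)$ and $\pi_j=\prod_{1\le i\le j}\beta_b(t_i)$. The norm of its $j$-th term is at most
$$
\pi_{j-1}t_j^{N-1}w(t_j)\le\pi_{j-1}w(t_{j-1})-\pi_jw(t_j).
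$$
Both bounds telescope and $\pi_0=1$, so both sums are bounded by $w(t)$. The identity $\MS\MG\eta=\eta$ follows by shifting the summation index.

(b) The outward sum is a locally finite sum of continuous functions. For the other sum, the bounds above show that $\pi_jw_{n_0}(t_j)$ is nonincreasing in $j$. They also show that the tail beyond the index $j$ is at most
$$
M\pi_jw_{n_0+1}(t_j)\le Mt_j\,\pi_jw_{n_0}(t_j)\le Mt_j\,w_{n_0}(t).
$$
By \eqref{eq:tj} this tends to zero uniformly in $t$.

(c) Let $\MF^m$ be the space of $C^m$ functions $\eta$ whose outward component vanishes on $[\rho/2,\rho]$ and such that $\MD^k\eta=O(t^n)$ for all $n$ and all $k\le m$. The outward sum at $t$ involves only points not smaller than $t$. Together with (a) and (b), this gives $\MG\MF^0\subset\MF^0$.

Let $\eta\in\MF^1$ and apply $\MD$ to each term of $\MG\eta$. In the infinite sum, the derivative of the $j$-th term consists of at most $j+2$ products. In each of them one factor has been replaced by its derivative. Now $\MD B$ is tempered, $\MD(B_f^{-1})=-B_f^{-1}(\MD B_f)B_f^{-1}$, and $j+2\le Mt_j^{1-N}$. So the norms of these products add up to at most $M_n\pi_jt_j^n$, for every $n$. As in (b), the differentiated series converges absolutely and uniformly. Grouping the products according to the position of the differentiated factor, in both sums, we obtain
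\begin{equation}\label{eq:comm1}
\MD\MG\eta=\MG\big(\MD\eta+(\MD B)\MG\eta\big).
\end{equation}

Suppose that $\MG\MF^m\subset\MF^m$, and let $\eta\in\MF^{m+1}$. Since $\MD B$ is tempered and block diagonal, the argument of $\MG$ in \eqref{eq:comm1} belongs to $\MF^m$. Hence $\MG\eta\in\MF^{m+1}$. By induction $\MG\MF\subset\MF$, and repeated use of \eqref{eq:comm1} gives \eqref{eq:comm}.
\end{proof}

\subsection{Proofs of Lemma \ref{lem:iter} and Proposition \ref{prop:surface}}

\begin{proof}[Proof of Lemma \ref{lem:iter}]
If $\|\delta_i\|_{n_0}\le1$, then $|\MN(t,\delta_i(t))|\le t^{n_0+N-1}$ by \eqref{eq:N}, and so $\|\delta_{i+1}\|_{n_0}\le1$. The second bound in \eqref{eq:N} is pointwise. It therefore gives, for every $n\ge n_0$,
$$
\|\delta_{i+1}-\delta_i\|_n\le\tfrac12\|\delta_i-\delta_{i-1}\|_n .
$$
Since $\MN(t,0)$ is flat, $\|\delta_1\|_n<\infty$. This proves the convergence and the case $m=0$.

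Next, write
$$
\MN(t,\delta_i)=\MN(t,0)+\Big(\int_0^1\partial_z\MN(t,s\delta_i)\,ds\Big)\delta_i .
$$
If $\delta_i$ is flat, then so is this function. Hence $\delta_{i+1}\in\MF$ by Lemma \ref{lem:G}(c).

Let $m\ge1$, and assume the uniform bounds for all derivatives of order less than $m$ and all $n$. By the chain rule,
$$
\MD^m\big(\chi\,\MN(\cdot,\delta_i)\big)=\chi\,\partial_z\MN(\cdot,\delta_i)\,\MD^m\delta_i+\omega_i .
$$
Here $\omega_i$ is the sum of the flat function $\MD^m(\chi\,\MN(\cdot,0))$ and finitely many other terms. Each of these terms is multilinear, of positive degree, in $\delta_i,\dots,\MD^{m-1}\delta_i$, and its coefficient is bounded by a negative power of $t$ uniformly in $i$. By the induction hypothesis, $\|\omega_i\|'_n$ is bounded in $i$ for every $n$. The same is true of the terms $(\MD^kB)\MD^{m-k}\delta_{i+1}$, $k\ge1$, in \eqref{eq:comm}. Lemma \ref{lem:G}(a) and \eqref{eq:N} now give
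$$
\|\MD^m\delta_{i+1}\|_n\le\tfrac12\|\MD^m\delta_i\|_n+M_{m,n}.
$$
Since $\delta_0=0$, we conclude that $\|\MD^m\delta_i\|_n\le2M_{m,n}$ for all $i$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:surface}]
The function $e^{-1/\sqrt r}$ is flat at the origin, so the formal surface $z=0$ is invariant. Suppose that a bounded $h$ has a locally invariant graph. For small $s>0$, consider the solution that passes through $(s,s,h(s,s))$ at time $\theta=0$. Then
$$
x=se^{-u},\qquad y=se^{-2u},\qquad \dot u=r^2,\qquad u(0)=0 .
$$
While $|u|\le1$ we have $r\asymp s$. During this time the solution lies on the graph at all integer times, including the negative ones, because $F$ is injective.

Choose positive integers $T_\pm$ with $\pm u(\pm T_\pm)\in[\frac12,1]$, and let $\alpha(\theta)=\int_0^\theta(x-y)$. Since $x-y$ has the sign of $u$ and $\dot u\asymp s^2$, we have $\alpha(\pm T_\pm)\ge c/s$ for some $c>0$ independent of $s$. Moreover,
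$$
z(\theta)=e^{\alpha(\theta)}\Big(z(0)+\int_0^\theta e^{-\alpha}\,e^{-1/\sqrt r}\Big).
$$
The integrand is positive, and it is at least $\frac12e^{-M/\sqrt s}$ for times in $[-1,1]$. If $z(0)\ge0$, then $z(T_+)\ge\frac12e^{c/s-M/\sqrt s}$. If $z(0)\le0$, then $z(-T_-)\le-\frac12e^{c/s-M/\sqrt s}$. Letting $s\to0$ contradicts the boundedness of $h$.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

We have shown that every parabolic formal solution of the invariance equation of a smooth map is the Taylor series of a true solution. This holds in every finite dimension, for stable and unstable branches, and without invertibility. It also holds in Banach spaces under hypothesis (H). Thus the sign conditions on the transversal terms in earlier constructions are not needed for existence. The transversal behaviour determines instead the space $E_-$, and with it the size of the manifold of asymptotic orbits.

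The proof uses the fact that, along a curve, each transversal direction eventually keeps a single type: contracting, expanding or neutral. Along a surface the type may change on orbits arbitrarily close to the fixed point, and Proposition \ref{prop:surface} shows that this is a real obstruction.

Our theorems take a formal solution as their starting point. We have produced one only in the situations of Corollaries \ref{cor:simple} and \ref{cor:jordan}, and we have not treated expansions with logarithms or irrational exponents. For maps of finite smoothness, Theorem \ref{thm:jet} gives only a continuous curve, and we make no claim about the smallest admissible value of $m$.

\end{document}
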